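\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Fluctuations in gapped ground states]{Gaussian fluctuations and non-Gaussian tails\\ in gapped ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

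\begin{abstract}
We study the distribution of an extensive observable in the unique gapped ground state of $N$ quantum spins. The Hamiltonian is a sum of few-body terms whose total strength at each spin is bounded, and no geometry is assumed. We prove that the gap alone implies the non-commutative central limit theorem, with a polynomial rate. We then show that the gap does not imply Gaussian concentration. A macroscopic deviation can have probability $e^{-O(\sqrt N)}$, so the exponential tail bound of Kuwahara, Arad, Amico and Vedral is optimal. Gaussian concentration fails even for finite-range interactions on the square lattice, where a macroscopic deviation can have probability $e^{-O(N^{3/4})}$.

Mathematics Subject Classification (MSC): 82B10, 82B20, 60F05, 60F10, 81V70
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A sum $A$ of $N$ independent bounded random variables is Gaussian in two senses. It satisfies the central limit theorem, and it obeys the concentration inequality
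\begin{equation}\label{gauss-conc}
\PP\big(|A-\lan A\ran|\ge t\sqrt N\big)\le Ce^{-ct^2}\qquad\text{for all } t\ge0 .
\end{equation}
In quantum many-body theory, the standard substitute for independence is a spectral gap above a non-degenerate ground state. This raises two questions about extensive observables, such as the total magnetization, measured in that state:
\begin{itemize}
\item Does the gap imply the central limit theorem?
\item Does the gap imply the Gaussian concentration \eqref{gauss-conc}?
\end{itemize}
We show that the answer to the first question is yes and that the answer to the second is no.

Central limit theorems for interacting quantum spins go back to Goderis, Verbeure and Vets \cite{GVV,GV}. See \cite{Mat} for spin chains and \cite{BC} for a Berry--Esseen bound. These works start from decay of correlations on a lattice. For short-range interactions, a gap gives exponential decay \cite{HK,NS}. For power-law interactions, the decay proven in \cite{HK} has a gap-dependent exponent and need not be summable. On an expander graph even exponential decay need not be summable, and for all-to-all interactions there is no distance in which to decay. We know of no earlier central limit theorem that covers these cases under the gap assumption alone.

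Inequality \eqref{gauss-conc} is known for product states, for states prepared by shallow circuits and for Gibbs states at high temperature.\footnote{See \cite{An,AM,DR,KS} and the references there. The paper \cite{An} also proves weaker tail bounds for lattice states with a finite correlation length.} For gapped ground states, the closest earlier work is that of Kuwahara, Arad, Amico and Vedral \cite{KAAV}. In the setting of the present paper, and for sums of one-site observables, they prove
\begin{equation}\label{exp-conc}
\PP\big(|A-\lan A\ran|\ge t\sqrt N\big)\le Ce^{-ct}.
\end{equation}
For a deviation of order $N$ this gives $e^{-c\sqrt N}$, whereas \eqref{gauss-conc} would give $e^{-cN}$. To our knowledge, it was not known which of the two is the truth, even for finite-range interactions on $\Z^2$.

The next two subsections fix the setting, and Subsection \ref{sec:results} contains the precise statements.

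\subsection{Few-body Hamiltonians}

Let $\Lambda$ be a set of $N\ge2$ sites, each carrying a finite-dimensional Hilbert space. The dimensions are arbitrary and do not enter any estimate. We denote by $\cA_k$ the set of operators on the tensor product that can be written as
\begin{equation}\label{Ak}
A=\sum_{X\subset\Lambda,\ 1\le|X|\le k}a_X,\qquad \max_{x\in\Lambda}\sum_{X\ni x}\|a_X\|\le1,
\end{equation}
where $a_X$ is self-adjoint and acts only on the sites in $X$. Both Hamiltonians and observables are taken from $\cA_k$. Up to normalization, this class contains interactions on arbitrary graphs of bounded degree, pair interactions on $\Z^d$ decaying as $|x-y|^{-\alpha}$ with any $\alpha>d$, and inhomogeneous mean-field interactions.

For qubits we write $|0\ran,|1\ran$ for the standard basis, $n_x=|1\ran\lan1|_x$ for the occupation number, $\sigma^-_x=|0\ran\lan1|_x$ and $\sigma_x^+=(\sigma_x^-)^*$. We also set $\sigma^1_x=\sigma_x^++\sigma_x^-$ and $\sigma^2_x=i(\sigma_x^+-\sigma_x^-)$. The vector with all sites empty is denoted by $\Omega$.

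\subsection{Gapped ground states and fluctuation operators}

Let $H\in\cA_k$ have lowest eigenvalue $E_0$, with a normalized eigenvector $\psi$. We say that $H$ \emph{has gap} $\Delta\in(0,1]$ if
\begin{equation}\label{gap}
H-E_0\ge\Delta\,(1-|\psi\ran\lan\psi|).
\end{equation}
In particular, $E_0$ is then simple. We write $\lan B\ran=\lan\psi,B\psi\ran$ and $B(t)=e^{itH}Be^{-itH}$. The symbol $\PP$ refers to the spectral measure of an observable in the state $\psi$.

If $B$ is self-adjoint, then $\lan[B,[H,B]]\ran=2\lan B\psi,(H-E_0)B\psi\ran$. Hence \eqref{gap} gives the Poincar\'e inequality
\begin{equation}\label{poincare}
\|(B-\lan B\ran)\psi\|^2\le\frac1{2\Delta}\,\|[B,[H,B]]\|.
\end{equation}
The \emph{fluctuation operator} of $A\in\cA_k$ and its variance are
\[
F_A:=N^{-1/2}(A-\lan A\ran),\qquad \sigma_A^2:=\lan F_A^2\ran .
\]

\subsection{Results}\label{sec:results}

Throughout, $a\ls b$ means $a\le Cb$ with $C$ depending only on $k$.

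\medskip
\noindent{\bf The central limit theorem.} Our first result says that the fluctuation operators behave like Bose fields in a quasi-free state. It is proven in Section \ref{sec:clt}.

\begin{theorem}\label{thm:clt}
For every $k$ there are $c,C>0$ with the following property. Let $H\in\cA_k$ have gap $\Delta$, and set
\[
\ve:=C\Delta^{-1}N^{-c\Delta}.
\]

(i) Let $A_1,\dots,A_n\in\cA_k$, $F_j=F_{A_j}$, $s\in\R^n$ and $|s|=\sum_j|s_j|$. Then
\begin{equation}\label{weyl}
\Big|\big\lan e^{is_1F_1}\cdots e^{is_nF_n}\big\ran-\exp\Big(-\frac12\sum_js_j^2\lan F_j^2\ran-\sum_{j<l}s_js_l\lan F_jF_l\ran\Big)\Big|\le\ve\,(|s|+|s|^3).
\end{equation}

(ii) Let $A\in\cA_k$ with $\sigma_A>0$, and let $\Phi$ be the standard normal distribution function. Then
\begin{equation}\label{BE}
\sup_{t\in\R}\big|\PP(F_A\le\sigma_At)-\Phi(t)\big|\le\ve^{1/4}\,(1+4/\sigma_A).
\end{equation}
\end{theorem}

The gap is allowed to close slowly: $\ve\to0$ as long as $\Delta\ge 2c^{-1}\log\log N/\log N$.

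The theorem has a purely classical consequence. Let $\mu$ be a strictly positive Markov random field, with finite spin spaces, on a graph of maximal degree $D$. Let $E_x$ be the conditional expectation given all spins other than the one at $x$. The Glauber dynamics is generated by $-\sum_x(1-E_x)$.

\begin{corollary}\label{cor:glauber}
Suppose that the Glauber dynamics has spectral gap at least $\gamma\in(0,1]$. Let $A$ be a sum of one-site functions, one for each site, all bounded by $1$. If $A$ is not constant, then its law under $\mu$ satisfies \eqref{BE} with $k=D+1$ and $\Delta=\gamma/(D+1)$.
\end{corollary}

Indeed, $\mu^{1/2}(1-E_x)\mu^{-1/2}$ is an orthogonal projection acting on $x$ and its neighbours. The sum of these projections, divided by $D+1$, lies in $\cA_{D+1}$ and has ground state $\mu^{1/2}$. By contrast, the central limit theorems of \cite{MS} start from a zero-free region for the generating polynomial.

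The exponent in Theorem \ref{thm:clt} must depend on the gap. In particular, the rate $N^{-1/2}$ of the independent case is false in this generality. The following example is constructed in Appendix \ref{sec:rate}.

\begin{proposition}\label{prop:rate}
Let $0<\delta\le10^{-3}$. For infinitely many $N$ there are $H\in\cA_2$ with gap $\delta/12$, $A\in\cA_1$ and $s\in[1,2]$ such that
\[
\big|\lan e^{isF_A}\ran-e^{-\sigma_A^2s^2/2}\big|\ge N^{-11\sqrt\delta}.
\]
\end{proposition}

\medskip
\noindent{\bf Failure of Gaussian concentration.} In the next two theorems the sites carry qubits, and the observable is the particle number $A=\sum_xn_x$.

\begin{theorem}\label{thm:tail}
For every $N=2^{L+1}-1$ with $L\ge1$, there is $H\in\cA_4$ with gap $1/12$ such that $\lan A\ran\le N/4$ and
\begin{equation}\label{tail}
\PP(A\ge r)\ge\frac1{121}\,e^{-33\sqrt r}\qquad\text{for all integers } 1\le r\le N .
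\end{equation}
\end{theorem}

Taking $r=N$ shows that \eqref{exp-conc} is optimal. Its right-hand side cannot be replaced by $Ce^{-\omega(t)}$ for any function $\omega$, independent of $N$, with $\omega(t)/t\to\infty$.

The Hamiltonian in Theorem \ref{thm:tail} has no spatial structure. Locality, however, does not restore \eqref{gauss-conc}.

\begin{theorem}\label{thm:lattice}
Let $\Lambda=\{1,\dots,L\}^2$ and $N=L^2$, with $L$ sufficiently large. There is $H\in\cA_5$ with gap $2/25$ such that
\begin{equation}\label{lattice}
\lan A\ran\le N/3\qquad\text{and}\qquad\PP(A\ge4N/5)\ge e^{-19N^{3/4}}.
\end{equation}
Each term of $H$ acts on a site and its nearest neighbours. The interaction is translation invariant, apart from the boundary conditions and a field at one corner.
\end{theorem}

Taking $L^{d-2}$ uncoupled copies gives a finite-range model on $\{1,\dots,L\}^d$ with the same gap, with $\lan A\ran\le N/3$ and with $\PP(A\ge4N/5)\ge\exp(-19N^{1-1/(2d)})$. Thus \eqref{gauss-conc} fails in every dimension $d\ge2$.

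\medskip
\noindent{\bf Remarks.}

\begin{rem}[Method for Theorem \ref{thm:clt}]
We construct an approximate canonical conjugate $G$ of $F_A$ by filtering the dynamics, using the filter of \cite{Ha,HK}. We then show that $[G,F_A]$ acts on the relevant vectors almost as a number. This yields a differential equation for the characteristic function, as in the method of Stein and Tikhomirov \cite{St,Ti}. Controlling such a variance term by a Poincar\'e inequality is in the spirit of \cite{Ch}.

The input replacing spatial decay is a summed bound of Lieb--Robinson type \cite{LR} for iterated commutators. Lattice bounds for iterated commutators are in \cite{BP}. The norms we use are higher-order quantum versions of the triple norm of \cite{Li}.
\end{rem}

\begin{rem}[Method for Theorems \ref{thm:tail} and \ref{thm:lattice}]
In both models every excitation pays a fixed price for its seed, which makes the gap immediate. The seed can then grow along a direction of almost constant energy, with many spins moving in parallel. This resembles the droplets behind surface-order large deviations and slow relaxation in the Ising model \cite{Sch,HF}.

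The lattice model is of Rokhsar--Kivelson type \cite{RK}. A fluctuating lattice path of the same kind serves as a clock in \cite{GTV}. To estimate its growth we use G\"artner's transform \cite{Ga}, which is applied to mixing times in \cite{LL}.
\end{rem}

\begin{rem}[Fermions]
Theorem \ref{thm:clt} and its proof also hold for lattice fermions, provided all terms in \eqref{Ak} are even. One only has to define the map $\EE_x$ of Section \ref{sec:comm} as the average over the finite group generated by the Majorana operators at $x$.
\end{rem}

\begin{rem}[Non-degenerate variance]
The heavy tails do not depend on $\sigma_A$ being small. Add to either model $N$ free qubits, each with Hamiltonian $\frac12(1-\sigma^1)$. The particle number acquires an independent binomial summand, so $\sigma_A^2\ge1/8$. This summand is at least its mean with probability at least $1/2$, so the tails persist.
\end{rem}

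\begin{rem}[What is left open]
For finite-range models on $\Z^2$, consider the best exponent $\beta$ in a general bound $e^{-cN^\beta}$ for macroscopic deviations. By \eqref{exp-conc} and Theorem \ref{thm:lattice}, it lies in $[1/2,3/4]$. We do not determine it, and we do not decide whether \eqref{gauss-conc} holds for gapped chains.
\end{rem}

Section \ref{sec:comm} contains the commutator bounds, which do not use the gap. Sections \ref{sec:clt}, \ref{sec:tail} and \ref{sec:lattice} prove the three theorems in turn. Two elementary facts about matrices, used in all the examples, are collected in Appendix \ref{sec:matrices}. Appendix \ref{sec:rate} proves Proposition \ref{prop:rate}.

\section{Bounds on iterated commutators}\label{sec:comm}

By an \emph{iterated commutator} of $B_1,\dots,B_n$ we mean a commutator expression, with any bracketing, in which each $B_j$ occurs once. The goal of this section is to show that such expressions remain extensive under the dynamics.

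\begin{proposition}\label{prop:comm}
Let $H\in\cA_k$ and $v:=40\cdot3^{2k}$. Let $n\le5$, $A_1,\dots,A_n\in\cA_{2k}$ and $|t_1|,\dots,|t_n|\le T$. Then every iterated commutator of $A_1(t_1),\dots,A_n(t_n)$ has norm $\ls Ne^{vT}$.
\end{proposition}

For $x\in\Lambda$, let $\EE_xB:=\int U_xBU_x^*\,dU_x$ be the Haar average over the unitaries at the site $x$. The maps $\EE_x$ are commuting contractions. Put
\[
\p_x:=1-\EE_x,\qquad \p_S:=\prod_{x\in S}\p_x,\qquad \p_\emptyset:=1,
\]
and define the norms
\begin{equation}\label{norms}
|B|_r:=\sum_{S\subset\Lambda,\ |S|\le r}\|\p_SB\|,\qquad r=0,1,2,\dots
\end{equation}
In particular $|B|_0=\|B\|$. Proposition \ref{prop:comm} rests on the following lemma.

\begin{lemma}\label{lem:norms}
Let $\kappa:=2\cdot3^{2k}$ and $A,H\in\cA_{2k}$. For every operator $B$ and every $r\ge0$,
\begin{align}
|A|_r&\le\kappa N,\label{n1}\\
|[A,B]|_r&\le\kappa(r+1)\,|B|_{r+1},\label{n2}\\
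|B(t)|_r&\le e^{\kappa r|t|}\,|B|_r.\label{n3}
\end{align}
\end{lemma}

\begin{proof}
We have $\p_Sa_X=0$ unless $S\subset X$, and $\sum_{S\subset X}2^{|S|}=3^{|X|}$. Since $\sum_X\|a_X\|\le N$, this gives \eqref{n1}.

For any operator $B'$, the average $(\prod_{y\in X}\EE_y)B'$ commutes with $a_X$. By telescoping, it differs from $B'$ by at most $\sum_{y\in X}\|\p_yB'\|$ in norm. Therefore
\[
\|[a_X,B']\|\le2\|a_X\|\sum_{y\in X}\|\p_yB'\|.
\]
If $x\notin X$, then $\p_x$ commutes with $[a_X,\cdot\,]$. Writing $Z=S\cap X$, we obtain
\begin{equation}\label{basic}
\|\p_S[a_X,B]\|=\|\p_Z[a_X,\p_{S\setminus X}B]\|\le2^{|Z|+1}\|a_X\|\sum_{y\in X}\|\p_{S'}B\|,\qquad S':=(S\setminus X)\cup\{y\}.
\end{equation}
The triple $(S,X,y)$ is determined by $(S',y,X,Z)$, because $S=(S'\setminus\{y\})\cup Z$. So when \eqref{basic} is summed over $S$ and $X$, the total coefficient of a given $\|\p_{S'}B\|$ is at most
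\begin{equation}\label{count}
\sum_{y\in S'}\ \sum_{X\ni y}\ \sum_{Z\subset X}2^{|Z|+1}\|a_X\|\le\kappa|S'|.
\end{equation}
Moreover, $|S'|=|S|-|Z|+1$, which is at most $r+1$ when $|S|\le r$. This proves \eqref{n2}.

For \eqref{n3}, write $H=\sum_Xh_X$ and let $H_S'$ be the sum of the terms with $X\cap S=\emptyset$. Then
\[
\frac{d}{dt}\,\p_SB(t)=i[H_S',\p_SB(t)]+i\sum_{X\cap S\ne\emptyset}\p_S[h_X,B(t)].
\]
The first term generates a group of isometries. Hence, for $t\ge0$, Duhamel's formula gives
\[
\|\p_SB(t)\|\le\|\p_SB\|+\int_0^t\sum_{X\cap S\ne\emptyset}\|\p_S[h_X,B(u)]\|\,du .
\]
We sum over $|S|\le r$ and apply \eqref{basic} and \eqref{count}. Now $Z\neq\emptyset$, so only sets with $|S'|\le r$ occur. Thus
\[
|B(t)|_r\le|B|_r+\kappa r\int_0^t|B(u)|_r\,du,
\]
and Gronwall's inequality gives \eqref{n3}. For $t<0$, replace $H$ by $-H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comm}]
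By the Jacobi identity, it suffices to treat right-nested commutators $[A_1(t_1),[A_2(t_2),\dots,A_n(t_n)]\dots]$. The operator $[A(t),B]$ is the time-$t$ evolution of $[A,B(-t)]$. So \eqref{n2} and \eqref{n3} give
\[
|[A(t),B]|_r\le\kappa(r+1)\,e^{\kappa(2r+1)|t|}\,|B|_{r+1}.
\]
We apply this for $r=0,\dots,n-2$ and finish with $|A_n(t_n)|_{n-1}\le\kappa Ne^{\kappa(n-1)T}$. For $n\le5$, the total exponent is at most $\kappa T(1+3+5+7+4)=vT$.
\end{proof}

\section{Gaussian fluctuations: Proof of Theorem \ref{thm:clt}}\label{sec:clt}

In Parts 1 and 2 we fix $A\in\cA_k$ and write $F=F_A$ and $\sigma=\sigma_A$. By \eqref{poincare} and Proposition \ref{prop:comm} with $T=0$,
\begin{equation}\label{var}
\sigma^2\ls\Delta^{-1}.
\end{equation}

\medskip
\noindent{\bf Part 1: a conjugate operator.} For $T\ge1/\Delta$, define the self-adjoint operators
\begin{equation}\label{G}
G:=\frac1\pi\int_0^Te^{-\Delta t^2/(2T)}\,\frac{F(t)-F(-t)}{t}\,dt,\qquad\Gamma:=\frac i2[G,F],
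\end{equation}
and put
\begin{equation}\label{eta}
\eta:=\Delta^{-1}\big(e^{-\Delta T/2}+Te^{vT}N^{-1/2}\big).
\end{equation}

\begin{lemma}\label{lem:conj}
For every function $g:\R\to\mathbb C$,
\begin{equation}\label{stein}
\Big|\lan Fg(F)\ran-\frac i2\lan[G,g(F)]\ran\Big|\le2\sigma e^{-\Delta T/2}\,\|g(F)\psi\|.
\end{equation}
Furthermore,
\begin{equation}\label{central}
\|[F,\Gamma]\|\ls\eta\qquad\text{and}\qquad\|(\Gamma-\sigma^2)\psi\|\ls\eta .
\end{equation}
\end{lemma}

\begin{proof}
Since $F(t)\psi=e^{it(H-E_0)}F\psi$, we have $G\psi=i\,m(H-E_0)F\psi$, where
\[
m(E):=\frac2\pi\int_0^Te^{-\Delta t^2/(2T)}\,\frac{\sin Et}{t}\,dt .
\]
If the integral is extended to $(0,\infty)$, this expression equals $\operatorname{erf}(E\sqrt{T/(2\Delta)})$. For $E\ge\Delta$, that is within $e^{-\Delta T/2}$ of $1$. The extension changes $m(E)$ by at most
\[
\frac{2}{\pi T^2}\int_T^\infty te^{-\Delta t^2/(2T)}\,dt=\frac{2}{\pi\Delta T}\,e^{-\Delta T/2}\le e^{-\Delta T/2}.
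\]
As $F\psi\perp\psi$, the gap condition shows that $\xi:=G\psi-iF\psi$ satisfies $\|\xi\|\le2\sigma e^{-\Delta T/2}$. Now
\[
\lan[G,g(F)]\ran=\lan G\psi,g(F)\psi\ran-\lan g(F)^*\psi,G\psi\ran=-2i\lan Fg(F)\ran+\lan\xi,g(F)\psi\ran-\lan g(F)^*\psi,\xi\ran .
\]
Since $g(F)$ is normal, \eqref{stein} follows.

Next, let $A':=i[H,A]/(4k)$. It is a sum of the terms $i[h_X,a_Y]/(4k)$ with $X\cap Y\ne\emptyset$. For a fixed site $x$, the terms with $x\in X$ have total norm at most $1/2$, and so do those with $x\in Y$. Hence $A'\in\cA_{2k}$. Since
\[
F(t)-F(-t)=4kN^{-1/2}\int_{-t}^tA'(u)\,du,
\]
we can write
\[
G=N^{-1/2}\int A'(u)\,d\nu(u),
\]
where $\nu$ is a positive measure on $[-T,T]$ of mass at most $8kT/\pi$. Proposition \ref{prop:comm}, with $n=3$ and $n=5$ respectively, gives
\[
\|[F,\Gamma]\|\ls Te^{vT}N^{-1/2},\qquad\|[\Gamma,[H,\Gamma]]\|\ls T^2e^{vT}N^{-1}.
\]
The first estimate is the first claim in \eqref{central}. The second, together with \eqref{poincare}, gives $\|(\Gamma-\lan\Gamma\ran)\psi\|\ls\eta$. Finally, \eqref{stein} with $g(F)=F$ and \eqref{var} give
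\[
|\lan\Gamma\ran-\sigma^2|\le2\sigma^2e^{-\Delta T/2}\ls\eta. \qedhere
\]
\end{proof}

\medskip
\noindent{\bf Part 2: one observable.} Let $\varphi(s):=\lan e^{isF}\ran$, so that $\varphi'(s)=i\lan Fe^{isF}\ran$. Duhamel's formula gives
\[
\frac i2[G,e^{isF}]=i\int_0^se^{i(s-u)F}\,\Gamma\,e^{iuF}\,du .
\]
By \eqref{central},
\[
\|(\Gamma-\sigma^2)e^{iuF}\psi\|\le|u|\,\|[F,\Gamma]\|+\|(\Gamma-\sigma^2)\psi\|\ls\eta(1+|u|).
\]
Combining these two facts with \eqref{stein} for $g(F)=e^{isF}$, we find
\[
|\varphi'(s)+\sigma^2s\,\varphi(s)|\ls\eta(1+s^2).
\]
We multiply by $e^{\sigma^2s^2/2}$, integrate from $0$ and use $\varphi(0)=1$. This yields
\[
|\varphi(s)-e^{-\sigma^2s^2/2}|\ls\eta(|s|+|s|^3).
\]

Now choose
\[
T:=\frac{\log N}{4(v+1)},\qquad c:=\frac1{8(v+1)}.
\]
Then $Te^{vT}\le N^{1/4}$ and $e^{-\Delta T/2}=N^{-c\Delta}$, so $\eta\le2\Delta^{-1}N^{-c\Delta}$. Provided $T\ge1/\Delta$, we have shown that
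\begin{equation}\label{one}
|\varphi(s)-e^{-\sigma^2s^2/2}|\ls\Delta^{-1}N^{-c\Delta}(|s|+|s|^3).
\end{equation}
If $T<1/\Delta$, then $N^{-c\Delta}\ge e^{-1/2}$. In that case \eqref{one} follows from \eqref{var}, because both $\varphi(s)$ and $e^{-\sigma^2s^2/2}$ are within $\sigma^2s^2/2$ of $1$.

\medskip
\noindent{\bf Part 3: several observables.} We may assume $s\ne0$. Define the self-adjoint operators
\[
Z:=\sum_js_jF_j,\qquad\Theta:=i\sum_{j<l}s_js_l[F_j,F_l].
\]
By Proposition \ref{prop:comm} with $T=0$ and by \eqref{poincare},
\begin{equation}\label{triple}
\|[[F_j,F_l],F_m]\|\ls N^{-1/2},\qquad\|(\Theta-\lan\Theta\ran)\psi\|\ls|s|^2(\Delta N)^{-1/2}.
\end{equation}
For $0\le t\le1$, let
\[
U(t):=e^{its_1F_1}\cdots e^{its_nF_n},\qquad V_j(t):=e^{its_{j+1}F_{j+1}}\cdots e^{its_nF_n}.
\]
Then $U'=iU\sum_js_jV_j^*F_jV_j$. We perform the conjugations in $V_j^*F_jV_j$ one at a time and bound the Taylor remainders by \eqref{triple}. In operator norm, this gives
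\[
V_j^*F_jV_j=F_j+it\sum_{l>j}s_l[F_j,F_l]+O(|s|^2N^{-1/2}).
\]
Therefore
\[
U'=iU\big(Z+t\Theta+O(|s|^3N^{-1/2})\big).
\]
The unitary $W(t):=e^{itZ}e^{it^2\Theta/2}$ satisfies an equation of the same form, since $\|[Z,\Theta]\|\ls|s|^3N^{-1/2}$. Differentiating $UW^*$, we get $\|U(1)-W(1)\|\ls|s|^3N^{-1/2}$. With the second bound in \eqref{triple}, this implies
\[
\big|\lan U(1)\ran-e^{i\lan\Theta\ran/2}\lan e^{iZ}\ran\big|\ls|s|^3N^{-1/2}+|s|^2(\Delta N)^{-1/2}.
\]
We have $Z=|s|F_A$ with $A=|s|^{-1}\sum_js_jA_j\in\cA_k$, so \eqref{one} applies to $\lan e^{iZ}\ran$. Statement (i) now follows from the identity
\[
\frac i2\lan\Theta\ran-\frac12\lan Z^2\ran=-\frac12\sum_js_j^2\lan F_j^2\ran-\sum_{j<l}s_js_l\lan F_jF_l\ran .
\]

For (ii) we use Esseen's smoothing inequality \cite[Section XVI.3]{Fe}. Suppose that two centred probability laws have characteristic functions $\varphi$ and $\varphi_0$, and that the second has a density bounded by $M$. Then, for every $S>0$, their distribution functions differ by at most
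\[
\frac1\pi\int_{-S}^S\frac{|\varphi(s)-\varphi_0(s)|}{|s|}\,ds+\frac{24M}{\pi S}.
\]
Here $M=(2\pi)^{-1/2}\sigma_A^{-1}$. By (i), the expression above is at most $\frac2\pi\ve(S+S^3/3)+4/(\sigma_AS)$. If $\ve\le1$, the choice $S=\ve^{-1/4}$ gives \eqref{BE}. If $\ve>1$, there is nothing to prove. \hfill$\Box$

\section{Optimality of the exponential tail: Proof of Theorem \ref{thm:tail}}\label{sec:tail}

\noindent{\bf Part 1: the model and its gap.} Divide $\Lambda$ into layers $\Lambda_0=\{o\},\Lambda_1,\dots,\Lambda_L$ of sizes $m_j=2^j$. Set
\[
M_j:=\sum_{x\in\Lambda_j}n_x,\qquad\rho_j:=M_j/m_j,\qquad Y_j:=\sum_{x\in\Lambda_j}\sigma^2_x,\qquad\rho_{L+1}:=0,
\]
and define
\begin{equation}\label{K}
K:=n_o+\sum_{j=1}^L(1-\rho_{j-1})M_j+\sum_{j=1}^L\rho_{j-1}(1-\rho_{j+1})\frac{Y_j^2}{m_j}-\frac14\sigma^1_o .
\end{equation}
The first sum penalizes particles in a layer unless the previous layer is full. The second sum lets a layer move when the previous layer is not empty and the next one is not full.

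Expand \eqref{K} into products of one-site operators. Each product involves at most four sites. At any given site, the first sum has strength at most $1+2$, the second at most $2+2+\frac12$, and the two terms at $o$ at most $\frac54$. Hence $H:=K/9\in\cA_4$.

Each term of the second sum is a product of commuting non-negative operators and annihilates $\Omega$. By considering the first non-empty layer of a configuration, we see that
\[
n_o+\sum_j(1-\rho_{j-1})M_j\ge1-|\Omega\ran\lan\Omega|.
\]
So Lemma \ref{lem:gap} applies with $(a,b,e)=(1,\frac14,0)$. It shows that the lowest eigenvalue $E$ of $K$ lies in $[-\frac14,0]$, that $K$ has gap at least $\frac34$, and that $|\lan\Omega,\psi\ran|^2\ge\frac34$. In particular, $H$ has gap $\frac1{12}$ and $\lan A\ran\le N/4$.

\medskip
\noindent{\bf Part 2: positivity.} The vectors symmetric under permutations within each layer form a $K$-invariant subspace containing $\Omega$. By Lemma \ref{lem:gap}, it contains $\psi$.

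In a layer of size $m$, let $|n\ran$ be the normalized sum of all configurations with $n$ particles, where $0\le n\le m$. With $S^\pm=\sum_x\sigma_x^\pm$, we have
\[
Y^2=S^+S^-+S^-S^+-(S^+)^2-(S^-)^2 .
\]
In the basis $|n\ran$, this is a real matrix with non-positive off-diagonal entries and with diagonal entries
\begin{equation}\label{diag}
\lan n|Y^2|n\ran=m+2n(m-n).
\end{equation}
Consequently $K$ has non-positive off-diagonal entries in the product basis $|n_0,\dots,n_L\ran$. By Lemma \ref{lem:harnack}(i), we may assume that all coefficients $\psi(n_0,\dots,n_L)$ are non-negative.

\medskip
\noindent{\bf Part 3: filling the layers one by one.} Let
\[
\psi_j:=\psi(m_0,\dots,m_j,0,\dots,0)
\]
be the amplitude for exactly the first $j+1$ layers to be full. The diagonal entry of $K$ at $|1,0,\dots,0\ran$ is $2$. The eigenvalue equation at this vector therefore gives $(2-E)\psi_0\ge\frac14\lan\Omega,\psi\ran$, and so
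\begin{equation}\label{psi0}
\psi_0\ge\frac19\cdot\frac{\sqrt3}{2}\ge\frac1{11}.
\end{equation}

\begin{lemma}\label{lem:step}
For $1\le j\le L$, we have $\psi_j\ge e^{-\frac{3\pi}2\sqrt{m_j}}\,\psi_{j-1}$.
\end{lemma}

\begin{proof}
Write $m=m_j$, $Y=Y_j$ and
\[
u(n):=\psi(m_0,\dots,m_{j-1},n,0,\dots,0).
\]
Thus $u(0)=\psi_{j-1}$ and $u(m)=\psi_j$. We evaluate $(K-E)\psi=0$ at these basis vectors, term by term.
\begin{itemize}
\item The term $n_o$ equals $1$, and the first sum in \eqref{K} vanishes.
\item In the second sum, the $j$-th term contributes $m^{-1}(Y^2u)(n)$.
\item By \eqref{diag}, the terms $j+1$ and $j-1$, when present, have diagonal entries $n/m$ and $1-n/m$. All other terms of the second sum have zero prefactor.
\item All remaining contributions are off-diagonal, hence non-positive.
\end{itemize}
Since $-E\le\frac14$, we conclude that $m^{-1}Y^2u+\frac94u\ge0$ entrywise. That is,
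\[
Qu\ge0,\qquad\text{where } Q:=Y^2+\lambda^2\text{ and }\lambda:=\tfrac32\sqrt m .
\]
Lemma \ref{lem:harnack}(ii) and the bound $\lan0|Q^{-1}|0\ran\le\lambda^{-2}$ give
\[
u(m)\ge\lambda^2\lan m|Q^{-1}|0\ran\,u(0).
\]
To compute this matrix element, we use $Q^{-1}=\frac1{2\lambda}\int_\R e^{-\lambda|t|}e^{itY}dt$. As $m$ is even, $\lan m|e^{itY}|0\ran=\sin^mt\ge0$. Hence
\[
\lambda^2\lan m|Q^{-1}|0\ran=\lambda\int_0^\infty e^{-\lambda t}\sin^mt\,dt\ge\lambda e^{-\pi\lambda}\int_0^\pi\sin^mt\,dt\ge e^{-\pi\lambda}.
\]
The last step uses Wallis' bound $\int_0^\pi\sin^mt\,dt\ge\sqrt{2\pi/(m+1)}\ge m^{-1/2}$.
\end{proof}

We have $\sum_{i=1}^j2^{i/2}\le(2+\sqrt2)2^{j/2}$ and $3\pi(2+\sqrt2)<33$. So \eqref{psi0} and Lemma \ref{lem:step} yield
\[
\PP(A=2^{j+1}-1)\ge\psi_j^2\ge\frac1{121}\,e^{-33\cdot2^{j/2}}.
\]
Given an integer $1\le r\le N$, let $j$ be the smallest index with $2^{j+1}-1\ge r$. Then $2^j\le r$, and \eqref{tail} follows. \hfill$\Box$

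\section{The square lattice: Proof of Theorem \ref{thm:lattice}}\label{sec:lattice}

\noindent{\bf Part 1: the model and its gap.} Let $o=(1,1)$ and let $e_1,e_2$ be the unit vectors. As boundary conditions, set $n_x:=1$ if a coordinate of $x$ equals $0$, and $n_x:=0$ if a coordinate equals $L+1$. Define
\begin{equation}\label{K2}
K:=3n_o+3\sum_{x\in\Lambda}\sum_{i=1,2}n_x(1-n_{x-e_i})+\sum_{x\in\Lambda}c_x(1-\sigma^1_x),
\end{equation}
where
\[
c_x:=n_{x-e_1}n_{x-e_2}(1-n_{x+e_1})(1-n_{x+e_2}).
\]
The strength at any site is at most $3+12+10$, so $H:=K/25\in\cA_5$.

The last sum in \eqref{K2} is non-negative. In a non-empty configuration, take an occupied site $x$ with $x_1+x_2$ minimal. Either $x=o$, or one of the sites $x-e_i$ lies in $\Lambda$ and is empty. Thus $K\ge3(1-|\Omega\ran\lan\Omega|)$. On the other hand, $\lan\Omega,K\Omega\ran=1$.

Lemma \ref{lem:gap} with $(a,b,e)=(3,0,1)$ now shows that the lowest eigenvalue $E$ of $K$ is non-negative, that $K$ has gap at least $2$, and that $|\lan\Omega,\psi\ran|^2\ge\frac23$. So $H$ has gap $\frac2{25}$ and $\lan A\ran\le N/3$.

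\medskip
\noindent{\bf Part 2: reduction to a growth process.} Call a set $D\subset\Lambda$ a \emph{diagram} if $x\in D$ and $x-e_i\in\Lambda$ imply $x-e_i\in D$. We identify a configuration with its set of occupied sites. On a diagram, the second term of \eqref{K2} vanishes, and $c_x=1$ exactly when flipping $x$ produces another diagram.

The diagrams therefore span a $K$-invariant subspace. It contains $\Omega$, and hence $\psi$. On this subspace
\[
K=3n_o-\cG,
\]
where $\cG$ is the generator of the Markov chain that adds each addable site and removes each removable site at rate $1$.

By Lemma \ref{lem:harnack}(i), we may take $\psi\ge0$. Then $(3-\cG)\psi=(3-3n_o+E)\psi\ge0$ entrywise. Let
\[
R:=(3-\cG)^{-1}=\int_0^\infty e^{-3t}e^{t\cG}\,dt .
\]
This matrix is symmetric. Since $R(\emptyset,\emptyset)\le\frac13\le\psi(\emptyset)$, Lemma \ref{lem:harnack}(ii) gives
\begin{equation}\label{psiR}
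\psi(D)\ge R(\emptyset,D)\qquad\text{for every diagram } D.
\end{equation}
It remains to bound from below the probability that the chain grows quickly.

\begin{lemma}\label{lem:growth}
Let $L$ be large and $t\ge2L^{3/2}$. Then
\[
\sum_{|D|\ge4N/5}e^{t\cG}(\emptyset,D)\ge\tfrac12\,e^{-t-L^{3/2}}.
\]
\end{lemma}

\begin{proof}
We encode a diagram by its height function
\[
h(i):=|i-L|-L+2\,\#\{x\in D:\ x_1-x_2=i-L\},\qquad0\le i\le2L .
\]
This is a bijection onto the paths with steps $\pm1$ and $h(0)=h(2L)=0$. Adding a site raises an interior local minimum of $h$ by $2$, and removing a site lowers an interior local maximum by $2$. Minima and maxima alternate. So the numbers $a_+(D)$ of addable sites and $a_-(D)$ of removable sites differ by at most $1$.

Let $\theta:=L^{-1/2}$. Let $\cG_\theta$ generate the chain that adds sites at rate $e^\theta$ and removes them at rate $e^{-\theta}$, and let $W$ be multiplication by $e^{\theta|D|}$. The matrices $W^{-1}\cG W$ and $\cG_\theta$ have the same off-diagonal entries, which are non-negative. The difference of their diagonal entries is
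\[
a_+(e^\theta-1)+a_-(e^{-\theta}-1)\ge\theta(a_+-a_-)\ge-1 .
\]
Add a large multiple of the identity to both matrices and expand the exponentials. This gives $W^{-1}e^{t\cG}W\ge e^{-t}e^{t\cG_\theta}$ entrywise. Since $\theta|D|\le L^{3/2}$, we obtain
\begin{equation}\label{tilt}
e^{t\cG}(\emptyset,D)\ge e^{-t-L^{3/2}}\,e^{t\cG_\theta}(\emptyset,D).
\end{equation}

Now put $Z_i:=e^{-\theta h(i)}$. For $0<i<2L$,
\[
\cG_\theta Z_i=Z_{i+1}+Z_{i-1}-2\cosh\theta\;Z_i .
\]
Indeed, both sides equal $-2\sinh\theta\,Z_i$ at a local minimum, $2\sinh\theta\,Z_i$ at a local maximum, and $0$ otherwise.

Let $z_i(t)$ be the expectation of $Z_i$ at time $t$ for the biased chain started from $\emptyset$. It solves
\[
\dot z_i=z_{i+1}+z_{i-1}-2\cosh\theta\;z_i,\qquad z_0=z_{2L}=1,\qquad z_i(0)\le e^{\theta L}.
\]
Because $2\cosh\theta-2\ge\theta^2$, the function
\[
\frac{\cosh\theta(i-L)}{\cosh\theta L}+e^{\theta L-\theta^2t}
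\]
is a supersolution that dominates the initial and boundary values. For $t\ge2L/\theta=2L^{3/2}$, the maximum principle therefore gives $z_L(t)\le3e^{-\theta L}$.

By Markov's inequality, the biased chain has $h(L)<4L/5$ at time $t$ with probability at most $3e^{-\sqrt L/5}$, which is at most $\frac12$ for large $L$. If $h(L)\ge4L/5$, then $D$ contains at least $9L/10$ diagonal sites. It then contains a square of side at least $9L/10$, so $|D|\ge4N/5$. Together with \eqref{tilt}, this proves the lemma.
\end{proof}

By \eqref{psiR} and Lemma \ref{lem:growth},
\[
\sum_{|D|\ge4N/5}\psi(D)\ge\frac12\,e^{-L^{3/2}}\int_{2L^{3/2}}^\infty e^{-4t}\,dt=\frac18\,e^{-9L^{3/2}}.
\]
There are $\binom{2L}{L}\le4^L$ diagrams. So the Cauchy--Schwarz inequality gives, for large $L$,
\[
\PP(A\ge4N/5)\ge\frac{4^{-L}}{64}\,e^{-18L^{3/2}}\ge e^{-19L^{3/2}}.
\]
Since $L^{3/2}=N^{3/4}$, this is \eqref{lattice}. \hfill$\Box$

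\appendix

\section{Two facts about matrices}\label{sec:matrices}

Both lemmas are standard, and we include the short proofs.

\begin{lemma}\label{lem:gap}
Let $K$ be a self-adjoint matrix and $\chi$ a unit vector. Suppose that, for some $a>0$,
\[
K\ge a(1-|\chi\ran\lan\chi|)-b,\qquad\lan\chi,K\chi\ran=e,\qquad b+e<a .
\]
Then the lowest eigenvalue of $K$ is simple and lies in $[-b,e]$, and the gap above it is at least $a-b-e$. The normalized ground state $\psi$ satisfies $1-|\lan\chi,\psi\ran|^2\le(b+e)/a$. Moreover, $\psi$ belongs to every $K$-invariant subspace containing $\chi$.
\end{lemma}

\begin{proof}
By the min-max principle, the first eigenvalue lies in $[-b,e]$ and the second is at least $a-b$. The overlap bound follows from
\[
e\ge\lan\psi,K\psi\ran\ge a(1-|\lan\chi,\psi\ran|^2)-b.
\]
On an invariant subspace containing $\chi$, the matrix $K$ has an eigenvalue not exceeding $e$. This can only be the lowest one.
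\end{proof}

\begin{lemma}\label{lem:harnack}
Let $Q$ be a real symmetric matrix with non-positive off-diagonal entries.

(i) If the lowest eigenvalue of $Q$ is simple, then its eigenvector can be chosen with non-negative entries.

(ii) If $Q$ is positive definite and $Qu\ge0$ entrywise, then for all indices $p,q$,
\[
u(q)\ge u(p)\,\frac{Q^{-1}(q,p)}{Q^{-1}(p,p)} .
\]
\end{lemma}

\begin{proof}
Replacing the entries of a vector by their absolute values does not increase the quadratic form of $Q$. This gives (i).

For (ii), let $\lambda>\|Q\|$. The series $Q^{-1}=\lambda^{-1}\sum_{n\ge0}(1-Q/\lambda)^n$ shows that $Q^{-1}$ has non-negative entries. The same holds for the inverse of the matrix $Q'$ obtained by deleting row and column $p$.

The vector $w:=u-u(p)\,Q^{-1}(\cdot,p)/Q^{-1}(p,p)$ vanishes at $p$, and $(Qw)(q)\ge0$ for $q\ne p$. So its restriction $w'$ to the indices $q\ne p$ satisfies $Q'w'\ge0$. Hence $w'\ge0$.
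\end{proof}

\section{The rate of convergence: Proof of Proposition \ref{prop:rate}}\label{sec:rate}

We use the layers of Section \ref{sec:tail}, with $L$ large. Set $b_j:=m_j^{-1/2}\sum_{x\in\Lambda_j}\sigma_x^-$ and
\[
K:=\delta(1-n_o)+\delta\sum_{x\ne o}n_x+\sum_{j=2}^L(b_j-b_{j-1})^*(b_j-b_{j-1})-\frac\delta4\,(b_0^*b_1+b_1^*b_0).
\]
At any site, $b_j^*b_j$ has strength at most $1$ and $b_j^*b_{j-1}+b_{j-1}^*b_j$ has strength at most $\sqrt2$. Hence $H:=K/9\in\cA_2$.

We have $\|b_0^*b_1+b_1^*b_0\|=\|b_1\|=1$. So Lemma \ref{lem:gap} applies with $\chi=b_0^*\Omega$ and $(a,b,e)=(\delta,\delta/4,0)$. It shows that $H$ has gap $\delta/12$ and that the lowest eigenvalue $E$ of $K$ lies in $[-\delta/4,0]$.

The orthonormal vectors $b_j^*\Omega$ span an invariant subspace. By Lemmas \ref{lem:gap} and \ref{lem:harnack}(i),
\[
\psi=\sum_{j=0}^Lu_j\,b_j^*\Omega,\qquad u_j\ge0,\qquad u_0^2\ge\tfrac34 .
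\]
Define $\alpha>0$ by $2\cosh\alpha=2+2\delta-E$, so that $\alpha\le\frac32\sqrt\delta$. With $u_{L+1}:=u_L$, the eigenvalue equations for $j\ge1$ read
\[
(1+2\delta-E)u_1-u_2=\tfrac\delta4u_0,\qquad u_{j-1}+u_{j+1}=2\cosh\alpha\;u_j\quad(2\le j\le L).
\]
The first equation gives $u_1\ge\delta/6$. The others show that $u_j$ is proportional to $\cosh\alpha(L+\frac12-j)$ for $j\ge1$, so $u_L\ge e^{-\alpha L}u_1$. Since $2^L\le N$, it follows that
\begin{equation}\label{p}
p:=u_L^2\ge\frac{\delta^2}{36}\,N^{-5\sqrt\delta}.
\end{equation}

Let $A:=\sum_{x\in\Lambda_L}\sigma_x^1$ and $m:=m_L$. The reduced state on $\Lambda_L$ is a mixture of the empty state, with weight $1-p$, and the symmetric one-particle state, with weight $p$. Therefore
\[
\lan e^{itA}\ran=\cos^mt-p\,(m-1)\sin^2t\,\cos^{m-2}t,\qquad\lan A\ran=0,\qquad\lan A^2\ran=m+2p(m-1).
\]
For $s:=\sqrt{N/m}\in[1,2]$, this gives
\[
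\lan e^{isF_A}\ran=e^{-1/2}(1-p)+O(N^{-1}),\qquad e^{-\sigma_A^2s^2/2}=e^{-1/2-p}+O(N^{-1}).
\]
For $0\le p\le1$ we have $e^{-p}-1+p\ge p^2/3$. By \eqref{p}, and since $10\sqrt\delta<1$, the two expressions differ by at least $N^{-11\sqrt\delta}$ when $L$ is large. \hfill$\Box$

\end{document}
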